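\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\Kqc}{K^{\rm qc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\conv}{conv}

\title[Optimal Shape of Elastic Inclusions]{Sharp Energy and Optimal Shape for Geometrically Nonlinear Multi-Well Inclusions in Two Dimensions}
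\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exact energy and the optimal shape of a large martensitic inclusion in planar nonlinear elasticity. The new phase has finitely many frame-indifferent wells with a common determinant $\delta\neq1$, and the energy is the sum of the length of the phase boundary and an elastic term. For large volume $\mu$ we prove an asymptotic lower bound $c|\delta-1|^{2/3}\mu^{2/3}$ with an explicit constant, and we characterize the wells for which it is attained. For these wells, almost minimizers concentrate on a single segment and have the thickness profile of an ellipse. This covers every compatible, volume-changing transformation of a square or hexagonal lattice. The proof rests on a sharp isoperimetric inequality for cracks: for given length and elastic energy, the straight crack opens the largest area.
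\end{abstract}

\maketitle

\section{Introduction}

The shape of a nucleus in a solid is set by a competition between interfacial and elastic energy. Since Nabarro \cite{Nab}, the usual approach has been to assume that the nucleus is an ellipsoid and to optimize its axes, which predicts a thin lens; see also \cite{Kha}. Ansatz-free analysis has confirmed the \emph{exponent} in the resulting energy law. This was done by Kn\"upfer and Kohn \cite{KK} in geometrically linear elasticity, and by Akramov, Kn\"upfer, Kru\v z\'\i k and R\"uland \cite{AKKR} in planar nonlinear elasticity, for one variant of martensite and bi-Lipschitz deformations. The latter work points to two harder questions: the shape of the inclusion, and the case of several variants.

\medskip

In this article we treat the two questions together. We show that, if the variants can cancel each other's shear, the optimal nucleus is asymptotically a single thin ellipse, and we compute its energy to leading order. No assumption is made on the topology or orientation of the inclusion, or on the invertibility of the deformation.

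\subsection{Model and statement of results}

The parent phase has the well $\SO(2)$. The new phase has the wells
\[
K=\bigcup_{i=1}^{\ell}\SO(2)U_i,\qquad U_i=U_i^t>0,\qquad \det U_i=\delta,
\]
and $\kappa:=\delta-1$ is its relative change of volume. For $\chi\in BV(\R^2,\{0,1\})$ and $v\in H^1_{\rm loc}(\R^2,\R^2)$ we set
\begin{equation}\label{E}
\EE[\chi,v]=\int_{\R^2}|\nabla\chi|+\EE_{\rm el}[\chi,v],\qquad
\EE_{\rm el}[\chi,v]=\int_{\R^2}(1-\chi)W_0(\nabla v)+\chi W_1(\nabla v),
\end{equation}
and $E(\mu):=\inf\{\EE[\chi,v]:\int\chi=\mu\}$. Let $P$ be the rotation by $\pi/2$ (square parent lattice) or by $\pi/3$ (hexagonal parent lattice). We assume the following.

\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $W_0,W_1:\R^{2\times2}\to[0,\infty]$ are Borel functions with $W_i(RA)=W_i(A)$ for $R\in\SO(2)$. For some $c>0$ we have $W_0\ge c\dist^2(\cdot,\SO(2))$ and $W_1\ge c\dist^2(\cdot,K)$. On each compact subset of $\{\det>0\}$ we have $W_1\le C\dist^2(\cdot,K)$ for some $C$.
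\item $W_0(\Id)=0$ and $W_0(\Id+e)=Q(e)+o(|e|^2)$ for symmetric $e\to0$, where $Q$ is a quadratic form with $Q(P^teP)=Q(e)$.
\end{enumerate}

Thus the phases may have different moduli, and the densities may blow up as the determinant tends to zero. With $\ell=1$ and squared distances for $W_0,W_1$, the functional \eqref{E} is that of \cite{AKKR}. For $\ell>1$, only the boundary of the inclusion carries interfacial energy. Twin boundaries inside it are free, as in the theory of Ball and James \cite{BJ}.

The average gradients that the new phase can reach without stress form the quasiconvex hull of $K$. By a theorem of Bhattacharya and Dolzmann \cite{BD},
\begin{equation}\label{hull}
\Kqc=\big\{A:\ \det A=\delta,\ |A\omega|\le\max_i|U_i\omega|\text{ for all }\omega\in S^1\big\},
\end{equation}
and each of its elements is a laminate of order at most two of matrices in $K$.

The moduli enter our results only through
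\begin{equation}\label{q}
q(\omega):=\min\{Q(e):e=e^t,\ e\omega\cdot\omega=1\},\qquad \bar q:=\langle q\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the average over $\omega\in S^1$. The number $2q(\omega)$ is Young's modulus in direction $\omega$, and $q\equiv1$ for $W_0=\dist^2(\cdot,\SO(2))$. For $n\in S^1$ let $\Sigma_n$ be the closed segment of length one with midpoint $0$ and normal $n$. We define
\[
L_\mu:=\Big(\frac{2\bar q}{\pi}\kappa^2\mu^2\Big)^{1/3},\qquad
F_n:=\Id+\kappa\, n\otimes n,\qquad
\sigma_n:=\frac8\pi\sqrt{\tfrac14-|x|^2}\ \HH^1|_{\Sigma_n}.
\]
The probability measure $\sigma_n$ is the limit of the normalized area on thin ellipses with major axis $\Sigma_n$.

\begin{theorem}[Sharp energy and optimal shape]\label{main}
Assume \textup{(H1)}, \textup{(H2)} and $\delta\ne1$.
\begin{enumerate}
\item We have $\liminf_{\mu\to\infty}E(\mu)/L_\mu\ge3$.
\item Equality holds if and only if $F_n\in\Kqc$ for some $n\in S^1$. In this case
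\begin{equation}\label{law}
E(\mu)=(3+o(1))\Big(\frac{2\bar q}{\pi}\Big)^{1/3}|\delta-1|^{2/3}\mu^{2/3}\qquad\text{as }\mu\to\infty.
\end{equation}
\item Suppose $\mu_j=\int\chi_j\to\infty$ and $\EE[\chi_j,v_j]/L_{\mu_j}\to3$. Then $L_{\mu_j}^{-1}\int|\nabla\chi_j|\to2$. Moreover, there are $x_j\in\R^2$ and $n\in S^1$ such that, along a subsequence,
\[
\frac1{\mu_j}\int_{\R^2}\chi_j(x)\,\varphi\Big(\frac{x-x_j}{L_{\mu_j}}\Big)dx\to\int\varphi\,d\sigma_n\qquad\text{for all }\varphi\in C_b(\R^2).
\]
\end{enumerate}
\end{theorem}

In a crystal the variants are generated by the symmetry of the parent lattice. The condition in (ii) then reduces to ordinary compatibility, and we obtain a complete classification.

\begin{theorem}[Square and hexagonal parent phases]\label{class}
Assume \textup{(H1)}, \textup{(H2)}, and let the variants be the matrices $P^{-k}UP^k$, $k\in\mathbb Z$, where $U$ has eigenvalues $0<\lambda_1\le\lambda_2$.
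\begin{enumerate}
\item If $\delta=1$, then $E(\mu)=2\sqrt{\pi\mu}$ for all $\mu>0$.
\item If $\delta\ne1$ and $\lambda_1\le1\le\lambda_2$, then \eqref{law} holds, and almost minimizers have the shape described in Theorem \ref{main}\textup{(iii)}.
\item If $1\notin[\lambda_1,\lambda_2]$, then $\mu\lesssim E(\mu)\lesssim\mu$ for $\mu\ge1$.
\end{enumerate}
\end{theorem}

The substance is in (ii). Part (i) is the classical self-accommodation \cite{Bha}, and (iii) is elementary. The constant in (ii) depends neither on the transformation shear nor on the moduli of the martensite. If the new phase gains a bulk energy $\gamma$ per unit area, \eqref{law} gives the nucleation barrier
\[
\sup_{\mu>0}\big(E(\mu)-\gamma\mu\big)=(1+o(1))\frac{8\bar q\,(\delta-1)^2}{\pi\gamma^2}\qquad\text{as }\gamma\downarrow0 .
\]
Our competitors are bi-Lipschitz with a constant depending only on $K$, so both theorems also hold in the admissible class of \cite{AKKR}.

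\medskip

The lower bound is based on an inequality of independent interest. Recall from \cite{ACD} that $u\in SBD_{\rm loc}$ has a rectifiable jump set $J_u$ with normal $\nu$, and that $\sym Du=e(u)\,dx+\sym([u]\otimes\nu)\HH^1|_{J_u}$.

\begin{theorem}[Isoperimetric inequality for cracks]\label{crack}
Let $Q$ be positive definite and have the symmetry in \textup{(H2)}. Let $u\in SBD_{\rm loc}(\R^2)$ with $e(u)\in L^2(\R^2)$, $\HH^1(J_u)<\infty$ and $[u]\in L^1(J_u)$. Then
\[
\Big(\int_{J_u}[u]\cdot\nu\,d\HH^1\Big)^2\le\frac{\pi}{2\bar q}\,\HH^1(J_u)^2\int_{\R^2}Q(e(u)).
\]
The constant is attained. If equality holds and both sides are nonzero, then, up to a translation, a dilation and null sets, $J_u=\Sigma_n$ for some $n$ and $[u]$ is a constant multiple of $\sqrt{1/4-|x|^2}\,n$.
\end{theorem}

In particular, among all cracks with a prescribed nonzero opening area, only the straight pressurized crack of Sneddon and Elliott \cite{SE} minimizes the Griffith energy $\int Q(e(u))+\HH^1(J_u)$.

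\medskip

We do not determine the constant when the condition in Theorem \ref{main}(ii) fails, nor for the single volume-preserving variant of \cite{AKKR}. If an energy for twin boundaries is added to \eqref{E}, the lower bound remains valid, but we do not claim that it remains sharp.

\subsection{Ideas of the proof}

For Theorem \ref{crack}, fix a direction $\omega$ and integrate $e(u)\omega\cdot\omega$ along the lines parallel to $\omega$. This gives a function of one variable which vanishes outside the shadow of the crack. The elastic energy controls the mean square over $\omega$ of its $H^{1/2}$ seminorm. Rearrangement bounds its integral by this seminorm times the measure of the shadow. We then apply the Cauchy--Schwarz and Minkowski inequalities in $\omega$, with weight $q$. Each step is an equality for a straight crack of \emph{any} orientation, so no direction has to be chosen in advance.

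The nonlinear problem cannot simply be linearized, since the inclusion may have many small components and the material between them may rotate by large angles. We use the null Lagrangian
\begin{equation}\label{G}
G(A):=\sym(A-\Id)+\tfrac12\det(A-\Id)\,\Id ,
\end{equation}
which vanishes on $\SO(2)$ and has trace $\det A-1$. The error caused by rotations then has a sign. The sign is favourable in the reference configuration if $\delta>1$, and in the deformed configuration if $\delta<1$. This reduction is carried out in Section \ref{sec-lin}. In Section \ref{sec-low} we prove a one-sided, stable form of Theorem \ref{crack}. The upper bound is obtained by filling a lens with a laminate of average $F_n$.

\subsection{Relation to the literature}

Besides \cite{KK,AKKR}, scaling laws for nucleation have been proved for the linearized cubic-to-tetragonal transformation \cite{KKO,BG} and for models without gauge invariance \cite{RT,TZ}. Twinned nuclei of prescribed shape are studied in \cite{CDMZ}. These works bound the energy up to multiplicative constants. Stress-free inclusions with $\delta=1$ are constructed in \cite{CKZ}.

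The closest sharp results that we know of are scalar. Kn\"upfer and Stantejsky \cite{KS} derived and solved a limit problem for the shape of a large magnetic domain. Conti, Diermeier and Zwicknagl \cite{CDZ} obtained a crack-type functional as the $\Gamma$-limit of a model for martensite at low volume fraction. In both, the model singles out the direction of the thin domains.

Several of our tools have precedents. Carrillo and Shu \cite{CaS} use projections onto lines to identify ellipses and semicircle laws as minimizers of anisotropic interaction energies; see also \cite{MRS}. There the competing term is a confining potential, whereas here it is the length of an unknown set. Comparing lengths along lines in the reference and in the deformed configuration is the idea behind the segment rigidity of Conti and Schweizer \cite{CS}, which is also used in \cite{AKKR}. The first step of Lemma \ref{oned} is the known Saint-Venant inequality for the half-Laplacian.

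\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\mu$ and of the parameter $\eps$ below. Matrices carry the Frobenius norm, $\omega^\perp=(-\omega_2,\omega_1)$, and $\Phi_\#$ is the push-forward of measures, taken entrywise. We set $M:=\{\chi=1\}$, $m_*:=\sqrt{\pi/(2\bar q)}$ and
\[
d[\chi,v]:=(1-\chi)\dist(\nabla v,\SO(2))+\chi\dist(\nabla v,K).
\]
Our Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. For a symmetric matrix field $T$ let $\inc T:=\partial_{22}T_{11}-2\partial_{12}T_{12}+\partial_{11}T_{22}$. Thus $\inc T=0$ means that $T$ is a symmetrized gradient, or equivalently that $\hat T(k\omega^\perp)\omega\cdot\omega=0$ for a.e.\ $k\in\R$, $\omega\in S^1$. Finally,
\[
p_\omega(x):=x\cdot\omega^\perp,\qquad X_\omega T:=(p_\omega)_\#(T\omega\cdot\omega).
\]

\section{Linearization}\label{sec-lin}

We shall use three standard facts. First, the rigidity estimate of \cite{FJM}, applied on larger and larger balls, gives
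\begin{equation}\label{fjm}
\min_{R\in\SO(2)}\|\nabla v-R\|_{L^2(\R^2)}\lesssim\|\dist(\nabla v,\SO(2))\|_{L^2(\R^2)} .
\end{equation}
Second, a gradient $\nabla u\in L^2(\R^2)$ is an $L^2$ limit of gradients of $C_c^\infty$ maps, so that $\int\det\nabla u=0$. Third, by Lipschitz truncation \cite[Section 6.6]{EG}, a map $u\in C_c^\infty$ agrees with a $C\Lambda$-Lipschitz map outside a bounded set of measure at most $C\Lambda^{-2}\int_{\{|\nabla u|>\Lambda\}}|\nabla u|^2$.

In this section $\delta\ne1$. We consider a sequence $\eps=\eps_j\to0$ and pairs $(\chi,v)=(\chi_j,v_j)$ with
\begin{equation}\label{scaled}
|M|=\frac{m_*}{|\kappa|}\eps,\qquad \Per(M)\lesssim1,\qquad Y_\eps:=\eps^{-2}\EE_{\rm el}[\chi,v]\lesssim1 .
\end{equation}
The index $j$ is mostly omitted.

\begin{lemma}[Regularization]\label{reg}
There are $u\in C_c^\infty(\R^2,\R^2)$ and a Borel set $\Omega\subset\R^2\setminus M$ such that $\tilde v:=\id+u$ and $d:=d[\chi,\tilde v]$ satisfy:
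\begin{enumerate}
\item $\|\nabla u\|_{L^\infty}\lesssim1$, $\|\nabla u\|_{L^2}^2\lesssim\eps$ and $\|d\|_{L^2}\lesssim\eps$;
\item $|\Omega^c|\lesssim\eps^{1/2}$, $|\nabla u|\le2\eps^{1/4}$ on $\Omega$, and $\tilde v$ is injective on $\Omega$;
\item $\eps^{-2}\int_\Omega Q(G(\nabla\tilde v))\le Y_\eps+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1), $\|d[\chi,v]\|_{L^2}\lesssim\eps$. Since $\dist(\nabla v,\SO(2))\le d[\chi,v]+C\chi$, we may assume by \eqref{fjm} and frame indifference that $\|\nabla v-\Id\|_{L^2}^2\lesssim\eps$. The set $\Omega_0:=\{\chi=0,\ |\nabla v-\Id|\le\eps^{1/4}\}$ has $|\Omega_0^c|\lesssim\eps^{1/2}$. By Lemma \ref{alg}(ii), (iii) holds for $v$ on $\Omega_0$.

We approximate $v-\id$ by a $C_c^\infty$ map, truncate at level $\Lambda$, and mollify. Call the result $u$. The first and last operations change the gradient arbitrarily little in $L^2$. We fix $\Lambda$ so large that $|A-\Id|>\Lambda$ implies $|A-\Id|\le2\dist(A,\SO(2)\cup K)$. The truncation then acts on a set of measure $O(\eps^2)$, and (i) follows. Remove this set and $\{|\nabla u|>2\eps^{1/4}\}$ from $\Omega_0$. As $G$ is locally Lipschitz, the remaining set has all the required properties except injectivity.

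The determinant is positive on the wells and has quadratic growth, so for some $c>0$
\begin{equation}\label{detlow}
\det\nabla\tilde v\ge c-Cd^2 .
\end{equation}
Let $N(y)$ count the preimages of $y$ under $\tilde v$, and let $N_-(y)$ count those with negative Jacobian. Since $\tilde v$ has degree one, $N=1+2N_-$ a.e. By the area formula,
\[
\int_{\tilde v^{-1}(\{N\ge2\})}|\det\nabla\tilde v|=\int_{\{N\ge2\}}N\le3\int N_-=3\int(\det\nabla\tilde v)^-\lesssim\eps^2 .
\]
On the remaining set we have $\det\nabla\tilde v\ge\frac12$. Removing $\tilde v^{-1}(\{N\ge2\})$ from it therefore costs measure $O(\eps^2)$, and gives $\Omega$.
\end{proof}

From now on we put
\[
(\varsigma,\Phi):=(1,\id)\quad\text{if }\delta>1,\qquad(\varsigma,\Phi):=(-1,\tilde v)\quad\text{if }\delta<1 .
\]
The next lemma covers most of $\Phi(M)$ with asymptotically no loss of perimeter.

\begin{lemma}[Covering]\label{cover}
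There are finitely many compact convex sets, with union $\Gamma'$ and with sum of perimeters at most $\Per(M)+o(1)$, such that $|M\setminus\Phi^{-1}(\Gamma')|=o(\eps)$. Here the perimeter of a segment is twice its length.
\end{lemma}

\begin{proof}
\emph{Step 1: Removal of small components.} Choose a bounded smooth open set $M'$ with $|M\triangle M'|\le\eps^2$ and $\Per(M')\le\Per(M)+\eps$. Let $\pi_i$ be the perimeters of the closed convex hulls of its components. Then $\sum\pi_i\le\Per(M')$.

Let $\eta\to0$, with $1/\eta\in\mathbb N$, so slowly that $\eta^{1+1/\eta}\ge\eps^{1/2}$. The intervals $(\eta h,h]$ with $h=\eta^k\eps$, $1\le k\le1/\eta$, are disjoint. For one of them, $\sum_{\eta h<\pi_i\le h}\pi_i\lesssim\eta$. Fix this $h$ and note that $\eta h\ge\eps^{3/2}$. Let $X$ be the union of the hulls with $\pi_i>h$. There are $O(1/h)$ of them, and
\begin{equation}\label{dust}
|M\setminus X|\le\eps^2+\sum_{\pi_i\le h}\pi_i^2\lesssim\eta h=o(\eps).
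\end{equation}

\emph{Step 2: Choice of enclosing curves.} Put $t:=\eta^{1/2}h$ and $\varphi:=(1-\dist(\cdot,X)/t)^+$. By Steiner's formula, the layer $Z:=\{0<\varphi<1\}$ satisfies
\[
|Z|\le\sum_{\pi_i>h}(\pi_it+\pi t^2)\le t\,(\Per(M)+o(1)).
\]
The operator norm of $\nabla\Phi$ is at most $1+d+C\chi$. Using \eqref{dust} and $t\ge\eps^{3/2}$, we get
\[
\int|\nabla\varphi|\,|\nabla\Phi|_{\rm op}\le\frac1t\big(|Z|+C\eps|Z|^{1/2}+C\eta h\big)\le\Per(M)+o(1).
\]
After mollifying $\varphi$ and multiplying it by $1+o(1)$, the same bound holds for some $\varphi\in C_c^\infty$ with $\varphi\ge1$ on $X$. By the coarea formula and Sard's theorem there is a regular value $s\in(0,1)$ with
\[
\int_{\{\varphi=s\}}|\nabla\Phi|_{\rm op}\,d\HH^1\le\Per(M)+o(1).
\]
The outermost curves of $\{\varphi=s\}$ bound finitely many disjoint Jordan domains $O_k$, which cover $X$. We take the sets $\conv\Phi(\partial O_k)$. The perimeter of each is at most the length of the closed curve $\Phi|_{\partial O_k}$.

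\emph{Step 3: Conclusion.} The degree of $\Phi$ on $O_k$ vanishes outside $\Gamma'$. Hence $\det\nabla\Phi$ has integral zero over $O_k\setminus\Phi^{-1}(\Gamma')$. These sets are empty if $\Phi=\id$, and otherwise have total measure $O(\eps^2)$ by \eqref{detlow}. Together with \eqref{dust}, this proves the lemma.
\end{proof}

\begin{proposition}[One-sided linearization]\label{lin}
Assume \eqref{scaled}. There are symmetric matrix fields $e_j,S_j\in C_c^\infty$, continuous functions $\rho_j\ge0$, and finite families $\GG_j$ of compact convex sets with nonempty interior and with union $\Gamma_j$, such that:
\begin{enumerate}
\item $\inc(e_j+S_j)=0$, $\|S_j\|_{L^1}\lesssim1$ and $\int Q(e_j)\le Y_{\eps_j}+o(1)$;
\item $\sum_{\mathcal C\in\GG_j}\Per(\mathcal C)\le\Per(M_j)+o(1)$;
\item $S_j\le\rho_j\Id$ outside $\Gamma_j$, and $\int\rho_j\to0$;
\item $\int\tr S_j\to m_*$, and for any points $y_j$ there are points $x_j$ such that
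\[
\tr S_j(y_j+\cdot)-|\kappa|\eps_j^{-1}\chi_j(x_j+\cdot)\overset{*}{\rightharpoonup}0\qquad\text{as measures};
\]
\item there are $A_j\in\conv K$ and $s_j\ge0$ with $\sym A_j=(1+s_j)\Id+\frac{\kappa}{m_*}\int S_j+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G$ for $G(\nabla\tilde v)$ and define the compactly supported measures
\[
e:=\eps^{-1}\Phi_\#\big(\varsigma1_\Omega G\,dx\big),\qquad
S:=\eps^{-1}\Phi_\#\big((\varsigma1_{\Omega^c}G-\tfrac12\det\nabla u\,\Id)\,dx\big).
\]
It suffices to prove the assertions for these measures, a measure $\rho$, and the sets of Lemma \ref{cover}. Indeed, we can then mollify at a scale $\theta$ and replace each set by its closed $\theta$-neighbourhood. All assertions are preserved if $\theta$ times the number of sets tends to zero.

By Lemmas \ref{reg} and \ref{alg},
\begin{equation}\label{errors}
|G|\lesssim d+\chi,\qquad|\tr G-\kappa\chi|\lesssim d,\qquad\int_{\Omega^c}d\lesssim\eps^{5/4},\qquad\det\nabla u\ge-\tfrac12d^2\ \text{ on }M^c .
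\end{equation}

\emph{Step 1: Proof of (i) and (ii).} Let $T:=\varsigma G-\frac12\det\nabla u\,\Id$, so that $e+S=\eps^{-1}\Phi_\#(T\,dx)$. Take coordinates with respect to $(\omega,\omega^\perp)$. Then $T_{11}=\partial_1u_1$ if $\varsigma=1$, and $T_{11}=-\partial_1u_1-\det\nabla u$ if $\varsigma=-1$. In both cases $T_{11}=\varsigma\det\nabla(u_1,\Phi_2)$. Since $u_1$ has compact support, for $k\neq0$ we have
\[
\int e^{-ik\Phi_2}T_{11}\,dx=\frac{i\varsigma}{k}\int\det\nabla\big(u_1,e^{-ik\Phi_2}\big)\,dx=0 .
\]
This says that $\inc(e+S)=0$. The total variation of $S$ is bounded by \eqref{errors} and Lemma \ref{reg}(i). As $\Phi$ is injective on $\Omega$, the measure $e$ has a density, and
\[
\int Q(e)=\eps^{-2}\int_\Omega\frac{Q(G)}{\det\nabla\Phi}\le Y_\eps+o(1).
\]
Assertion (ii) is part of Lemma \ref{cover}.

\emph{Step 2: Proof of (iii).} Let $M^\flat:=M\setminus\Phi^{-1}(\Gamma')$. Only points of $M^c\cup M^\flat$ contribute to $S$ outside $\Gamma'$. By \eqref{errors} we may therefore take
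\[
\rho:=C\eps^{-1}\Phi_\#\big((1_{M^\flat}+1_{\Omega^c}d+d^2)\,dx\big),
\]
whose mass tends to zero.

\emph{Step 3: Proof of (iv).} By \eqref{errors}, up to a measure of total variation $O(\eps^{1/4})$,
\[
\tr S=\eps^{-1}\Phi_\#\big((|\kappa|\chi-\det\nabla u)\,dx\big).
\]
Since $\int\det\nabla u=0$, the first claim follows. The map $\Phi_j$ has degree one, so we can choose $x_j$ with $\Phi_j(x_j)=y_j$. We have $\|\nabla u\|_{L^4}\lesssim\eps^{1/4}$, and Morrey's inequality gives
\[
|\Phi_j(x_j+x)-y_j-x|\lesssim\eps_j^{1/4}|x|^{1/2}.
\]
Thus $\varphi(\Phi_j(x_j+\cdot)-y_j)\to\varphi$ uniformly for every $\varphi\in C_c(\R^2)$.

It remains to show that $\det\nabla z_j\overset{*}{\rightharpoonup}0$ for $z_j:=\eps_j^{-1/2}u_j(x_j+\cdot)$. The gradients $\nabla z_j$ are bounded in $L^2(\R^2)$. By \eqref{G} and \eqref{errors}, $|\sym\nabla u|\lesssim d+\chi+|\nabla u|^2$, so $\sym\nabla z_j\to0$ in $L^1_{\rm loc}$. Any weak limit of $\nabla z_j$ is thus a skew-symmetric gradient. It is therefore constant, and being in $L^2(\R^2)$ it is zero. The weak continuity of the determinant gives the claim.

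\emph{Step 4: Proof of (v).} The average of $\nabla\tilde v$ over $M$ lies within $O(\eps^{1/2})$ of some $A\in\conv K$. By \eqref{errors},
\[
\frac\kappa{m_*}S(\R^2)=\frac1{|M|}\int_MG+o(1)=\sym A-\Id+\Big(\frac1{2|M|}\int_M\det\nabla u\Big)\Id+o(1).
\]
Finally, $\int_M\det\nabla u=-\int_{M^c}\det\nabla u\le C\eps^2$.
\end{proof}

\section{A Sharp Lower Bound for the Elastic Energy}\label{sec-low}

We begin in one dimension. Let
\[
\|g\|_{1/2}^2:=\frac1{2\pi}\int_\R|k||\hat g(k)|^2dk=\frac1{2\pi}\iint\frac{(g(s)-g(t))^2}{(s-t)^2}\,ds\,dt,\qquad
\tau_w(s):=\sqrt{(w^2/4-s^2)^+}.
\]
The harmonic extension of $\tau_w$ to the upper half-plane is $\operatorname{Im}(\sqrt{z^2-w^2/4}-z)$. Hence $(-\partial_s^2)^{1/2}\tau_w=1$ on $(-w/2,w/2)$, and $\|\tau_w\|_{1/2}^2=\int\tau_w=\pi w^2/8$. Note that a finite measure $g$ with $\|g\|_{1/2}<\infty$ is a function in $H^{1/2}(\R)$, since $\hat g$ is bounded.

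\begin{lemma}[One-dimensional estimate]\label{oned}
Let $g\in L^1(\R)$ with $a:=\sqrt{\pi/8}\,\|g\|_{1/2}<\infty$. Suppose that $|Z|\le w$ and $\int_{\R\setminus Z}g^+\le r$.
\begin{enumerate}
\item We have $\int g^+\le(w+\sqrt r)(a+\sqrt r)$.
\item If a sequence of such data satisfies $r_j\to0$, $w_j\to w$, $a_j\to a$ and $\int g_j\to wa>0$, then there are $s_j\in\R$ with $g_j(s_j+\cdot)\to\frac{8a}{\pi w}\tau_w$ in $L^1(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Rearrangement.} Let $0\le h\in H^{1/2}(\R)$ with $|\{h>0\}|\le w$, and let $h^*$ be its symmetric decreasing rearrangement. With $I_\alpha(h):=\iint h(s)h(t)e^{-\alpha(s-t)^2}ds\,dt$ we have
\begin{equation}\label{riesz}
\|h\|_{1/2}^2-\|h^*\|_{1/2}^2=\frac1\pi\int_0^\infty\big(I_\alpha(h^*)-I_\alpha(h)\big)d\alpha .
\end{equation}
By Riesz's inequality and its strict form \cite[Theorems 3.7 and 3.9]{LL}, the integrand is nonnegative, and it vanishes only if $h$ is a translate of $h^*$. Since $h^*$ is supported in $[-w/2,w/2]$, its scalar product with $\tau_w$ for $\|\cdot\|_{1/2}$ equals $\int h^*$. Therefore
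\begin{equation}\label{sv}
\int h\le\sqrt{\pi/8}\,w\|h^*\|_{1/2}\le\sqrt{\pi/8}\,w\|h\|_{1/2},
\end{equation}
with equality throughout only for multiples of translates of $\tau_w$.

\emph{Step 2: Proof of (i).} The function $h:=(g-\sqrt r)^+$ satisfies
\[
|\{h>0\}|\le w+\sqrt r,\qquad\|h\|_{1/2}\le\|g\|_{1/2},\qquad\int(g^+-h)\le w\sqrt r+r .
\]
Now apply \eqref{sv}.

\emph{Step 3: Proof of (ii).} It suffices to prove the claim along a subsequence of any given subsequence. Define $h_j$ as in Step 2. By (i), $\int g_j^-\to0$, so $\|g_j-h_j\|_{L^1}\to0$. By \eqref{sv}, both $\|h_j\|_{1/2}$ and $\|h_j^*\|_{1/2}$ tend to $\sqrt{8/\pi}\,a$. Hence, along a subsequence, the integrand in \eqref{riesz} tends to zero for a.e.\ $\alpha$. The support of $h_j^*$ has length at most $w+o(1)$, so for such $\alpha$
\[
\limsup_j\iint h_j(s)h_j(t)\big(1-e^{-\alpha(s-t)^2}\big)\,ds\,dt\le\alpha w^2(wa)^2 .
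\]
Letting $\alpha\to0$, we see that the $h_j$, centred at their medians, are tight. They are also bounded in $H^{1/2}$, so a subsequence converges in $L^1(\R)$. The limit $h$ satisfies $|\{h>0\}|\le w$, $\int h=wa$ and $\|h\|_{1/2}\le\sqrt{8/\pi}\,a$. The equality case of \eqref{sv} identifies it.
\end{proof}

We next formulate a setting that includes both cracks and the output of Proposition \ref{lin}. Let $e\in L^2(\R^2)$ be a symmetric matrix field and $S$ a finite symmetric matrix-valued measure with $\inc(e+S)=0$. Let $V$ be a finite positive measure in the variables $(x,\nu)\in\R^2\times S^1$, and let $\bar V$ be its first marginal. We call $(e,S,V)$ a \emph{configuration with defect $r$} if for each $\omega\in S^1$ there is a Borel set $Z_\omega\subset\R$ with
\begin{equation}\label{shadow}
1_{Z_\omega}\,ds\le(p_\omega)_\#\big(|\omega\cdot\nu|\,V\big),\qquad(X_\omega S)^+(\R\setminus Z_\omega)\le r .
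\end{equation}
One should think of $V$ as length on a crack with normal $\nu$, and of $Z_\omega$ as its shadow.

\begin{proposition}[Lower bound on elastic energy]\label{low}
Let $(e_j,S_j,V_j)$ be configurations with defects $r_j\to0$ and $\sup_j|S_j|(\R^2)<\infty$. Suppose that
\[
\bar V_j(\R^2)\to L,\qquad\tr S_j(\R^2)\to m,\qquad\int Q(e_j)\to Y,
\]
with finite limits. Then $m\le m_*L\sqrt Y$. If $L=1$ and $m=m_*\sqrt Y>0$, then, after translating the configurations and passing to a subsequence, there is $n\in S^1$ such that:
\begin{enumerate}
\item $S_j(\R^2)\to m\,n\otimes n$;
\item $\bar V_j\to\HH^1|_{\Sigma_n}$ narrowly;
\item $S_j\overset{*}{\rightharpoonup}S$, and if $S$ is concentrated on $\Sigma_n$, then $S=m\,n\otimes n\,\sigma_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The inequality.} We have $q(P\omega)=q(\omega)$. So the symmetric matrix $\langle q\,\omega\otimes\omega\rangle$ commutes with $P$, and therefore
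\begin{equation}\label{iso}
\langle q\,\omega\otimes\omega\rangle=\tfrac12\bar q\,\Id .
\end{equation}
Write $\|f\|_q:=\langle qf^2\rangle^{1/2}$, $g_{j,\omega}:=X_\omega S_j$ and
\[
a_j(\omega):=\sqrt{\pi/8}\,\|g_{j,\omega}\|_{1/2},\qquad b_j(\omega):=S_j(\R^2)\omega\cdot\omega,\qquad w_j(\omega):=\int|\omega\cdot\nu|\,dV_j .
\]
The compatibility condition gives $\hat e_j(k\omega^\perp)\omega\cdot\omega=-\hat g_{j,\omega}(k)$ a.e. By \eqref{q} and Plancherel's theorem in polar coordinates, with $\omega=(\cos\theta,\sin\theta)$,
\begin{equation}\label{planch}
\int Q(e_j)\ge\frac1{4\pi^2}\int_0^\pi q(\omega)\int_\R|k||\hat g_{j,\omega}(k)|^2dk\,d\theta=\frac4\pi\|a_j\|_q^2 .
\end{equation}
By \eqref{shadow}, $|Z_{j,\omega}|\le w_j(\omega)$. Lemma \ref{oned}(i) thus yields $b_j\le(w_j+\sqrt{r_j})(a_j+\sqrt{r_j})$ for a.e.\ $\omega$.

Along a subsequence, the second marginals of $V_j$ converge to a measure $\zeta$ on $S^1$ of mass $L$, and $w_j\to w:=\int|\omega\cdot\nu|\,d\zeta(\nu)$ uniformly. We may also assume that $b_j\to b$ uniformly and $a_j\rightharpoonup a$ in $L^2(S^1)$. Then $b\le wa$. By \eqref{iso}, each function $\omega\mapsto|\omega\cdot\nu|$ has norm $\sqrt{\bar q/2}$, so $\|w\|_q\le L\sqrt{\bar q/2}$. Altogether,
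\begin{equation}\label{chain}
\tfrac12\bar q\,m=\langle qb\rangle\le\langle qwa\rangle\le\|w\|_q\|a\|_q\le L\sqrt{\bar q/2}\,\sqrt{\pi Y/4}.
\end{equation}
This is the asserted inequality.

\emph{Step 2: Selection of a direction.} Suppose now that $L=1$, $m>0$ and that \eqref{chain} consists of equalities. Then $w$ is an average of points on a sphere in a Hilbert space, and it lies on that sphere. Hence $\zeta$ is concentrated on some pair $\{\pm n\}$, and $w=|\omega\cdot n|$. Moreover, $a$ is a multiple of $w$ and $b=wa$. Thus $b=m(\omega\cdot n)^2$, which is (i). Also $\|a_j\|_q\to\|a\|_q$, so $a_j\to a$ strongly and, along a subsequence, a.e.

Call $\omega$ \emph{good} if $w(\omega)>0$ and $a_j(\omega)\to a(\omega)$. For good $\omega$, Lemma \ref{oned}(ii) gives numbers $s_j(\omega)$ with
\begin{equation}\label{profile}
g_{j,\omega}(s_j(\omega)+\cdot)\to g_\omega:=m(\omega\cdot n)^2\,(p_\omega)_\#\sigma_n\qquad\text{in }L^1(\R).
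\end{equation}

\emph{Step 3: Proof of (ii).} The density $g_\omega$ is positive inside the interval $I_\omega:=p_\omega(\Sigma_n)$, of length $w(\omega)$. By \eqref{shadow} and \eqref{profile}, $|I_\omega\setminus(Z_{j,\omega}-s_j(\omega))|\to0$. The measures $(p_\omega)_\#(|\omega\cdot\nu|V_j)$ dominate $1_{Z_{j,\omega}}ds$, and their masses tend to $|I_\omega|$. After the shift by $s_j(\omega)$ they therefore converge to $1_{I_\omega}ds$ in total variation. Since $\int\big||\omega\cdot\nu|-w(\omega)\big|\,dV_j\to0$, the shifted measures $(p_\omega)_\#\bar V_j$ converge to the uniform probability measure on $I_\omega$.

Translate the configurations so that $s_j=0$ for two linearly independent good directions. Then $\bar V_j$ is tight, and a subsequence converges narrowly to a compactly supported probability measure $\bar V$. After one more fixed translation, $\bar V$ has barycentre zero. For each good $\omega$, both $(p_\omega)_\#\bar V_j$ and its shift converge narrowly to measures of mean zero. Hence $s_j(\omega)\to0$, and $(p_\omega)_\#\bar V$ is uniform on $I_\omega$. So $\bar V$ and $\HH^1|_{\Sigma_n}$ have the same projections in almost all directions. They then have the same Fourier transform and are equal.

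\emph{Step 4: Proof of (iii).} Along a subsequence $S_j\overset{*}{\rightharpoonup}S$, and so $\hat S_j\overset{*}{\rightharpoonup}\hat S$ in $L^\infty$. By \eqref{profile}, $\hat S_j(k\omega^\perp)\omega\cdot\omega\to\hat g_\omega(k)$ a.e. Thus $X_\omega S=g_\omega$ for a.e.\ $\omega$. For good $\omega$ the map $p_\omega$ is injective on $\Sigma_n$. If $S$ is concentrated on $\Sigma_n$, it follows that $S\omega\cdot\omega=m(\omega\cdot n)^2\sigma_n$ for a.e.\ $\omega$, which proves (iii).
\end{proof}

The matching construction is the elastic field of a straight crack.

\begin{lemma}[Straight crack]\label{straight}
Let $n\in S^1$, and use positively oriented orthonormal coordinates with $x_2=x\cdot n$. For compactly supported $f\in H^{1/2}(\R)$ there are $z\in BV_{\rm loc}(\R^2,\R^2)$ and $\beta\in L^2(\R^2,\R^{2\times2})$ with
\[
Dz=\beta\,dx+f(x_1)\,n\otimes n\,\HH^1|_{\{x_2=0\}},\qquad\int Q(\sym\beta)=\frac{\bar q}4\|f\|_{1/2}^2 .
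\]
If $f$ is smooth, then $\beta\in L^\infty$.
\end{lemma}

\begin{proof}
Let $\Pi(\omega)$ be the minimizer in \eqref{q}. There is a unique matrix $B(\omega)$ with $\sym B(\omega)=\omega_2\Pi(\omega)$ and $B(\omega)\omega=n$. Indeed, the $\omega$-component of the second condition follows from the first, and its other component fixes the skew part. The map $B$ is smooth and odd. Define the real field $\beta$ by
\[
\hat\beta(\xi):=-\hat f(\xi_1)\,\omega_2B(\omega),\qquad\xi=k\omega^\perp .
\]
Then $(\hat\beta+\hat f(\xi_1)n\otimes n)\omega=0$. So the prescribed measure is curl-free, and $z$ exists. Since $|\xi_1|=|k\omega_2|$, polar coordinates as in \eqref{planch} show that $\beta\in L^2$ and $\int Q(\sym\beta)=\frac12\langle q\omega_2^2\rangle\|f\|_{1/2}^2$. Now use \eqref{iso}.

Write $\omega_2B(\omega)=h(\xi_2/\xi_1)$. This function is smooth on the projective line and vanishes at infinity. Hence $h(t)=A\,t/(1+t^2)+O(1/(1+t^2))$ for a constant matrix $A$, and the inverse Fourier transform of $h$ is bounded. Inverting first in $\xi_2$, we obtain $\|\beta\|_{L^\infty}\lesssim\int|\xi_1||\hat f(\xi_1)|\,d\xi_1$.
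\end{proof}

\begin{proof}[Proof of Theorem \ref{crack}]
Let $S:=\sym([u]\otimes\nu)\HH^1|_{J_u}$, and let $V$ be the image of $\HH^1|_{J_u}$ under $x\mapsto(x,\nu(x))$. Let $Z_\omega$ be the image under $p_\omega$ of a $\sigma$-compact subset of $J_u$ of full measure. By the area formula, $(e(u),S,V)$ is a configuration with defect zero. Proposition \ref{low}, applied to constant sequences and to $\pm u$, gives the inequality.

In the case of equality we may assume $L=1$ and $m>0$. By Proposition \ref{low}(ii), the translations converge and $J_u$ is a translate of $\Sigma_n$ up to a null set. Part (iii) then determines $[u]$. Conversely, Lemma \ref{straight} with $f=\tau_1$ gives equality.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{class}}

For $\delta\ne1$ we replace $(\chi,v)$ by $(\chi(L_\mu\cdot),L_\mu^{-1}v(L_\mu\cdot))$ and put $\eps:=L_\mu^{-1/2}$. The volume constraint becomes $|M|=m_*\eps/|\kappa|$, and $\EE/L_\mu$ becomes
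\begin{equation}\label{resc}
\Per(M)+\eps^{-2}\EE_{\rm el}[\chi,v].
\end{equation}

\subsection{Proof of the lower bound and of the shape result}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)} and \textup{(iii)}]
\emph{Step 1: The energy.} Consider a sequence with $\eps_j\to0$ along which \eqref{resc} is bounded, and apply Proposition \ref{lin}. Let $V_j$ be one half of the sum, over $\mathcal C\in\GG_j$, of the images of $\HH^1|_{\partial\mathcal C}$ under $x\mapsto(x,\nu_{\mathcal C}(x))$. Almost every line that meets $\mathcal C$ meets its boundary twice. Hence \eqref{shadow} holds with $Z_\omega=p_\omega(\Gamma_j)$ and $r_j=\int\rho_j$.

Along a subsequence, $\Per(M_j)\to2L'$ and $Y_{\eps_j}\to Y'$, and Proposition \ref{low} applies with $m=m_*$, $L\le L'$ and $Y\le Y'$. It gives $L^2Y\ge1$. By the inequality of arithmetic and geometric means,
\[
2L'+Y'\ge2L+Y\ge3(L^2Y)^{1/3}\ge3 .
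\]
This proves (i). If \eqref{resc} tends to $3$, then $L'=L=Y'=Y=1$ along every such subsequence. In particular $\Per(M_j)\to2$.

\emph{Step 2: The limit is concentrated on the segment.} We are now in the equality case of Proposition \ref{low}. Translate $e_j,S_j,\rho_j,\GG_j$ as it requires, and let $e_j\rightharpoonup e$ in $L^2$. By Proposition \ref{lin}(iv) there are points $x_j$ with
\begin{equation}\label{trace}
m_*|M_j|^{-1}\chi_j(x_j+\cdot)\overset{*}{\rightharpoonup}\tr S .
\end{equation}
In particular $\tr S\ge0$.

Let $N_t$ be the closed $t$-neighbourhood of $\Sigma_n$, and let $B$ be an open ball disjoint from $N_{2t}$. We have $\bar V_j(N_t^c)\to0$. If $\mathcal C\in\GG_j$ meets $B$, then $\partial\mathcal C\not\subset N_{2t}$, because $N_{2t}$ is convex. For large $j$ the connected set $\partial\mathcal C$ must then avoid $N_t$, since otherwise it would have length at least $t$ outside $N_t$. The total perimeter of these sets $\mathcal C$ therefore tends to zero. Hence $|p_\omega(\Gamma_j\cap B)|\to0$ for every $\omega$.

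Write $e_j+S_j=\sym\nabla z_j$ with smooth $z_j$. By the Poincar\'e inequality and compactness in $BD(B)$ \cite{TS}, we may subtract infinitesimal rigid motions so that a subsequence converges in $L^1(B)$ to some $z$ with $\sym Dz=e+S$. Fix $\omega$ and $s>0$. For $x\in B\cap(B-s\omega)$ with $p_\omega(x)\notin p_\omega(\Gamma_j\cap B)$, Proposition \ref{lin}(iii) gives
\[
\big(z_j(x+s\omega)-z_j(x)\big)\cdot\omega\le\int_0^s(e_j\omega\cdot\omega+\rho_j)(x+s'\omega)\,ds' .
\]
The measure of the excluded set tends to zero, and both sides are equi-integrable in $x$. So the inequality passes to the weak limit. Dividing by $s$ and letting $s\to0$, we find $S\omega\cdot\omega\le0$ in $B$ for all $\omega$. Since $\tr S\ge0$, this forces $S=0$ in $B$.

\emph{Step 3: Conclusion.} By Step 2 and Proposition \ref{low}(iii), $\tr S=m_*\sigma_n$. By \eqref{trace}, the probability measures $|M_j|^{-1}\chi_j(x_j+\cdot)\,dx$ converge weakly-$*$ to the probability measure $\sigma_n$, and hence narrowly. This proves (iii).
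\end{proof}

\subsection{Proof of the upper bound}

Suppose that $F_n\in\Kqc$. We prove \eqref{law}. Let $0\le f\in C_c^\infty(-\frac12,\frac12)$ with $\int f=m_*/|\kappa|$, and take $z$ and $\beta$ from Lemma \ref{straight}. In the coordinates of that lemma set
\[
M:=\{0<x_2<\eps f(x_1)\},\qquad v_0(x):=x+\kappa\eps z(x)+\kappa\chi(x)\big(x_2-\eps f(x_1)\big)n .
\]
The volume constraint holds, and $\Per(M)\le2+O(\eps)$. The jumps of the last two terms across $\{x_2=0\}$ cancel, and the last term vanishes on the graph of $\eps f$. Thus $v_0$ is Lipschitz, with
\[
\nabla v_0=\Id+\kappa\eps\beta\quad\text{outside }M,\qquad\nabla v_0=F_n+O(\eps)\quad\text{in }M .
\]
Let $\psi$ be the map of Lemma \ref{lam} for $F_n$, $M$ and $\eta=\eps^3$, and put $v:=v_0\circ\psi$.

\medskip

\emph{Estimates:} In $M$, the gradient $\nabla v=F_n\nabla\psi+O(\eps)$ lies in a fixed compact subset of $\{\det>0\}$. It is within $O(\eps)$ of $K$ outside a set of measure $\eps^3$. By (H1), $\int_MW_1(\nabla v)=O(\eps^3)$. Frame indifference and (H2) give $W_0(\Id+A)=Q(\sym A)+o(|A|^2)$. Since $\beta\in L^2\cap L^\infty$, the energy \eqref{resc} is at most
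\[
2+\frac{\bar q}4\kappa^2\|f\|_{1/2}^2+o(1).
\]
By dilation and mollification, we can let $f$ tend to $\frac{8m_*}{\pi|\kappa|}\tau_1$ in $H^{1/2}$. The second term then tends to $2\bar qm_*^2/\pi=1$. Hence $\limsup E(\mu)/L_\mu\le3$.

\medskip

\emph{Invertibility:} For small $\eps$ we have $\sym\nabla v_0\ge\frac12\min\{1,\delta\}\Id$. So $v_0$ is strongly monotone, and $v$ is a bi-Lipschitz homeomorphism with a constant depending only on $K$. \qed

\subsection{The condition on the wells}

We use the functions $H$ and $\Delta$ of Appendix \ref{app}. First we show that
\begin{equation}\label{linear}
H(U_i)>0\text{ for all }i\qquad\Longrightarrow\qquad E(\mu)\gtrsim\mu .
\end{equation}
In this case $H\ge c-C\dist^2(\cdot,K)$ with $c>0$. If $(\chi,v)$ has finite energy, we may assume by \eqref{fjm} that $\nabla v-\Id\in L^2$. Lemma \ref{alg}(iii) then gives
\[
0=\int\det(\nabla v-\Id)\ge c\mu-C\int d[\chi,v]^2,
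\]
and \eqref{linear} follows from (H1).

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Sufficiency was shown above. Suppose that $\liminf E(\mu)/L_\mu=3$. Along a sequence realizing this limit, Propositions \ref{lin}(v) and \ref{low}(i) give $A\in\conv K$ with $\sym A=F_n+s\,\Id$ and $s\ge0$. Thus $\Delta(A)=|\kappa|$ and $\det A\ge\det\sym A\ge\delta$. By \eqref{hull}, the matrix $A':=(\delta/\det A)^{1/2}A$ belongs to $\Kqc$. Since $\Delta(A')\le|\kappa|$, formula \eqref{Hdelta} shows that $H(A')\ge0$. On the other hand, \eqref{linear} shows that $H(U_i)\le0$ for some $i$. Lemma \ref{ivt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
For $\omega\in S^1$, the average of $|UP^k\omega|^2$ over $k$ is $\frac12|U|^2\ge\delta$. Hence $\sqrt\delta\,\Id\in\Kqc$ by \eqref{hull}.

In case (i), take a disc $M$ and the map $v=\psi$ of Lemma \ref{lam} with $F=\Id$. The elastic energy is arbitrarily small, and the isoperimetric inequality gives the matching lower bound. In case (ii) we have $H(U)\le0\le H(\sqrt\delta\,\Id)$, so Lemma \ref{ivt} and Theorem \ref{main} apply. In case (iii) we have $H(U)>0$. The lower bound is \eqref{linear}, and the upper bound is given by a disc with $v=\id$.
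\end{proof}

\appendix

\section{Some Auxiliary Facts on Matrices and Laminates}\label{app}

For $A\in\R^{2\times2}$ let
\[
\alpha(A):=|(A_{11}+A_{22},A_{21}-A_{12})|,\qquad\Delta(A):=|(A_{11}-A_{22},A_{12}+A_{21})|,
\]
and $H(A):=\det A+1-\alpha(A)$. Then $4\det A=\alpha^2-\Delta^2$. If $\det A>0$ and $A$ has singular values $\lambda_1,\lambda_2$, then $\alpha=\lambda_1+\lambda_2$. In particular,
\begin{equation}\label{Hdelta}
H(A)=(\lambda_1-1)(\lambda_2-1)=\sqrt{\kappa^2+4\delta}-\sqrt{\Delta(A)^2+4\delta}\qquad\text{if }\det A=\delta .
\end{equation}

\begin{lemma}[Pointwise estimates]\label{alg}
The function $G$ from \eqref{G} and the function $H$ satisfy:
\begin{enumerate}
\item $\tr G(A)=\det A-1$, and $G=0$ on $\SO(2)$;
\item $Q(G(A))\le(1+o(1))W_0(A)$ as $A\to\Id$;
\item $\det(A-\Id)\ge H(A)\ge-\frac12\dist^2(A,\SO(2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i):} Use $\det(A-\Id)=\det A+1-\tr A$. For the rotation by $\theta$ this equals $2-2\cos\theta$, while $\sym(A-\Id)=(\cos\theta-1)\Id$.

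\emph{(ii):} Write $A=R(\Id+e)$ with $e$ symmetric. Since $G(R)=0$ and $DG(\Id)e=e$, we have $G(A)=e+O(|A-\Id||e|)$. Moreover $W_0(A)=Q(e)+o(|e|^2)$, and $Q$ is positive definite by (H1).

\emph{(iii):} The first inequality is $\tr A\le\alpha$. The second follows from $4H=(\alpha-2)^2-\Delta^2$ and $2\dist^2(A,\SO(2))=(\alpha-2)^2+\Delta^2$.
\end{proof}

\begin{lemma}[Uniaxial stretches]\label{ivt}
If $A,B\in\Kqc$ and $H(A)\ge0\ge H(B)$, then $F_n\in\Kqc$ for some $n$.
\end{lemma}

\begin{proof}
Since $\det(BA^{-1})=1$, there is $x\ne0$ with $|Ax|=|Bx|$. Choose $R\in\SO(2)$ with $RBx=Ax$. Then $RB-A$ has rank at most one, so the determinant equals $\delta$ on the segment $[A,RB]$. By \eqref{hull} this segment lies in $\Kqc$. At one of its points $H$ vanishes. By \eqref{Hdelta} that matrix has singular values $1$ and $\delta$, so it belongs to $\SO(2)F_n$ for some $n$.
\end{proof}

We also record the standard lamination construction in an invertible form.

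\begin{lemma}[Laminates]\label{lam}
Let $F\in\Kqc$, let $M$ be bounded and open, and let $\eta>0$. There is a bi-Lipschitz homeomorphism $\psi$ of $\R^2$, equal to the identity outside a compact subset of $M$, such that $\dist(F\nabla\psi,\Kqc)\le\eta$ a.e.\ and $|\{x\in M:F\nabla\psi\notin K\}|\le\eta$.
\end{lemma}

\begin{proof}
Suppose that $F=\theta A+(1-\theta)B$ with $A,B\in\Kqc$ and $A-B=Fa\otimes\nu$. Since $\det A=\det B$, we have $a\cdot\nu=0$. Let $h$ be a periodic sawtooth function with slopes $1-\theta$ and $-\theta$, let $\varphi\in C_c^\infty(M,[0,1])$, and set
\[
\psi_1(x):=x+k^{-1}\varphi(x)h(kx\cdot\nu)\,a .
\]
This map preserves each line parallel to $a$ and has derivative $1+O(1/k)$ along it. So it is bi-Lipschitz for large $k$. The matrix $F\nabla\psi_1$ lies within $O(1/k)$ of $[A,B]$. For suitable $\varphi$ it equals $A$ or $B$ on two open sets which fill $M$ up to arbitrarily small measure.

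As $F$ is a laminate of order at most two, we can choose $A$ and $B$ on possibly degenerate rank-one segments with endpoints in $K$. Repeat the construction for $A$ and $B$ in the two open sets. This gives a map $\psi_2$, and $\psi:=\psi_1\circ\psi_2$ has the required properties.
\end{proof}

\end{document}
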